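\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}
\renewcommand{\theexample}{\arabic{section}.\arabic{example}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\thecorollary}{\arabic{section}.\arabic{corollary}}
\newcommand{\stitle}[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand{\eop}{\hspace*{\fill}\mbox{$\Box$}\vspace{1ex}}

\title{A Short Proof of the $k$-Core Update Theorem for Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Core maintenance is the task of keeping the core numbers of a graph
correct while edges are inserted and deleted. Exact algorithms for
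this task build on the $k$-core update theorem of Li and Yu. It says
that one edge update can change only the nodes joined to an end-node
of minimum core number by a path of nodes with that same core number.
Existing proofs bound the size of a change, determine its level, and
trace it back to the edge, by separate arguments. In this paper, we
give a proof that works in one static graph. We assign weight $1/2$
to the updated edge. The core numbers without and with the edge are
then the floor and the ceiling of the weighted core number, and one
chain of inequalities locates the nodes at which this number is
fractional. The proof covers insertion and deletion at once, and uses
no earlier result, induction, or case analysis. It also shows that
every change has size one and that the changed nodes are connected,
and it extends to a batch of edges forming a matching.
\end{abstract}

\section{Introduction}
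\label{sec:intro}
Finding well-connected groups of nodes is a basic task in network
analysis, and the $k$-core \cite{seidman} is among the most widely
used models of such a group. The core number of a node is the highest
order of a core containing it. In a static graph, all core numbers
can be found in linear time \cite{matula,bz}.

Real networks gain and lose edges, and the effect of one edge need not
stay close to it. For example, joining the two ends of a long path
raises every core number from 1 to 2. A maintenance algorithm
therefore has to know where changes are possible. In \cite{liyu}, Li
and Yu answer this question with their $k$-core update theorem, which
Sar{\i}y\"uce et al.\ \cite{sariyuce} found independently. It confines
all changes to the connected region of equal core number around the
end-node with the smaller core number, or around both end-nodes if
there is a tie.

The proofs known to us compare the old core decomposition with the new
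one and follow a change from node to node. In this paper, we replace
the two decompositions by a single one. Our key observation is that
the update can be stopped halfway. Give the updated edge weight $1/2$,
and let $h$ be the resulting weighted core number. The core numbers
without and with the edge are $\lfloor h\rfloor$ and $\lceil h\rceil$,
so a node changes exactly when its value of $h$ is fractional. In the
path above, $h=3/2$ everywhere. Now every connected region of equal
$h$ contains a node at which this value is attained as a weighted
degree, and only an end-node of the updated edge can have a fractional
degree. The theorem follows. We claim only this proof as new, since the
theorem and its refinements are known.

Section~\ref{sec:problem} fixes the notation. Section~\ref{sec:proof}
contains the proof and two refinements, and Section~\ref{sec:compare}
compares it with existing proofs. We review related work in
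Section~\ref{sec:rlwork} and close in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:problem}
All graphs are finite, simple, and undirected. For a graph $G=(V,E)$,
a set $S\subseteq V$, and a node $x\in S$, let $D(x,S)$ be the number
of neighbors of $x$ in $S$. Walks may have length zero.

\begin{definition}
\label{def:core}
The $k$-core of $G$ is its largest subgraph of minimum degree at least
$k$. The core number $C_w$ of a node $w$ is the largest $k$ for which
the $k$-core contains $w$.
\end{definition}

The $k$-core is the union of all subgraphs of minimum degree at least
$k$. Thus $C_w\ge k$ exactly when some set $S\ni w$ has $D(x,S)\ge k$
for all $x\in S$, and Definition~\ref{def:core} can be written as
\begin{equation}
\label{eq:core}
C_w=\max_{S\ni w}\ \min_{x\in S} D(x,S).
\end{equation}

\begin{example}
\label{exp:core}
Let $G$ consist of a clique on $v_1,v_2,v_3,v_4$, the path
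$v_1v_5v_6v_7$, and the edges $(v_6,v_8)$ and $(v_3,v_9)$. The clique
nodes have core number 3, and $v_5,\ldots,v_9$ have core number 1.
Inserting $(v_2,v_7)$ raises the core numbers of $v_5,v_6,v_7$ to 2 and
changes no others. \eop
\end{example}

\section{The proposed proof}
\label{sec:proof}
We first recall the region that appears in the theorem.

\begin{definition}
\label{def:induced}
The induced core subgraph $G_v$ of a node $v$ is the connected
component containing $v$ of the subgraph of $G$ induced by
$\{x: C_x=C_v\}$. We write $G_{u\cup v}$ for the subgraph induced by
the nodes of $G_u$ and $G_v$ together.
\end{definition}

In Example~\ref{exp:core}, before the insertion, $G_{v_7}$ has the
nodes $v_5,v_6,v_7,v_8$. It does not contain $v_9$, although
$C_{v_9}=C_{v_7}$.

The following statement is Theorem~3.1 of \cite{liyu}, together with
the bound on the size of a change (Lemma~3.3 there). The numbers
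$C_u,C_v$ and the induced core subgraphs refer to the graph before the
update.

\begin{theorem}[$k$-core update theorem]
\label{thm:main}
Let an edge $e=(u,v)$ be inserted into or deleted from $G$, and let $w$
be a node whose core number changes. Then it changes by exactly 1, and
\begin{itemize}
\item $w$ lies in $G_v$ if $C_u>C_v$;
\item $w$ lies in $G_u$ if $C_u<C_v$;
\item $w$ lies in $G_{u\cup v}$ if $C_u=C_v$.
\end{itemize}
Equivalently, $w$ lies in $G_r$ for an end-node $r$ of $e$ with
$C_r=\min\{C_u,C_v\}$.
\end{theorem}

\subsection{The basic argument}

\stitle{Proof of Theorem~\ref{thm:main}:}
Of the graphs before and after the update, let $G^-$ be the one without
$e$ and $G^+$ the one with $e$, and denote their core numbers by $C^-$
and $C^+$. In $G^+$, give $e$ weight $1/2$ and every other edge weight
1. Let $d(x,S)$ be the total weight of the edges from $x$ to $S$, and
put
\begin{equation}
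\label{eq:h}
h(y)=\max_{S\ni y}\ \min_{x\in S} d(x,S).
\end{equation}
Rounding $d(x,S)$ down gives the degree in $G^-$, and rounding it up
gives the degree in $G^+$. Rounding is nondecreasing, so it commutes
with $\max$ and $\min$. By (\ref{eq:core}), every node $y$ has
\begin{equation}
\label{eq:round}
C^-_y=\lfloor h(y)\rfloor,\qquad C^+_y=\lceil h(y)\rceil .
\end{equation}
Hence $h(w)$ is not an integer, and the change at $w$ is exactly~1.

Let $W$ be the set of nodes reachable from $w$ by a walk in $G^+$ along
which $h$ never decreases. Choose $z\in W$ minimizing $d(z,W)$, and let
$S\ni z$ attain the maximum that defines $h(z)$. By (\ref{eq:h}), every
$y\in S$ has $h(y)\ge h(z)$, so all neighbors of $z$ in $S$ belong to
$W$. Therefore
\begin{equation}
\label{eq:chain}
h(w)\le h(z)\le d(z,S)\le d(z,W)\le h(w),
\end{equation}
where the last step is (\ref{eq:h}) applied to the set $W\ni w$.

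All terms of (\ref{eq:chain}) are thus equal, so $h$ is constant on the
walk from $w$ to $z$. Moreover, $d(z,W)$ is not an integer, so $e$
joins $z$ to a node of $W$. Since $h\ge h(w)$ on $W$, we get
$h(w)=\min\{h(u),h(v)\}$. Stop the walk just before its first use of
$e$, if there is one. It now lies in $G$ and ends at an end-node $r$ of
$e$. By (\ref{eq:round}), the core number in $G$ is a nondecreasing
function of $h$, so it equals $\min\{C_u,C_v\}$ along the whole walk.
Hence $w$ lies in $G_r$, as required. \eop

\begin{example}
Take $e=(v_2,v_7)$ in Example~\ref{exp:core}. Then $h=3$ on the clique,
$h=3/2$ on $v_5,v_6,v_7$, and $h=1$ on $v_8,v_9$. For $w=v_5$ we have
$W=\{v_1,\ldots,v_7\}$. The least weighted degree in $W$ is
$d(v_7,W)=3/2$, so $z=r=v_7$, and the walk is $v_5v_6v_7$. The same
$h$, $W$, and walk serve for deleting $e$ again. \eop
\end{example}

Note that the final walk avoids $e$. A search for the candidate nodes,
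guided by the old core numbers, may therefore run in either the old or
the new graph.

\subsection{Refinements}
The results below are not needed for Theorem~\ref{thm:main}. They show
that its stronger published forms come from the same argument.

\stitle{The set of changed nodes:}
The next corollary includes the additional assertions in the form of
the theorem stated in \cite[Theorem~3.2]{zhang}.

\begin{corollary}
\label{cor:exact}
Let $V^*$ be the set of nodes whose core numbers change, and let
$t=\min\{h(u),h(v)\}$. If $t$ is an integer, then $V^*=\emptyset$.
Otherwise $V^*=\{x:h(x)=t\}$, and
\begin{itemize}
\item $V^*$ contains an end-node of $e$ and induces a connected
subgraph of $G^+$;
\item if $C_u<C_v$, then $u\in V^*$ and $v\notin V^*$;
\item if $C_u=C_v$ and $e$ is inserted, then $u,v\in V^*$.
\end{itemize}
\end{corollary}

\stitle{Proof:}
By (\ref{eq:round}), $V^*$ consists of the nodes at which $h$ is not an
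integer, and we showed above that $h=t$ at each of them. This gives the
description of $V^*$. Suppose that $t$ is not an integer. Each node of
$V^*$ has a walk inside $V^*$ to $u$ or $v$, and $u,v$ are adjacent in
$G^+$. This gives the first item. If $C_u<C_v$, then $t=h(u)<h(v)$,
which gives the second. In the third, $h(u)$ and $h(v)$ are multiples
of $1/2$, are at least $t$, and have the same floor $t-1/2$. So both
equal $t$. \eop

\stitle{A batch of edge updates:}
In \cite{matching}, Wang et al.\ extend the theorem to batches in which
no two edges share a node.

\begin{corollary}
\label{cor:matching}
Let the edges of a matching $M$ be all inserted into $G$ or all deleted
from $G$. If the core number of $w$ changes, then it changes by exactly
1, and $w$ lies in $G_r$ for some edge $(r,r')\in M$ with
$C_r\le C_{r'}$.
\end{corollary}

\stitle{Proof:}
Let $G^-$ and $G^+$ be the graphs without and with $M$, and give every
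edge of $M$ weight $1/2$. Each node meets at most one such edge, so
(\ref{eq:round}) and (\ref{eq:chain}) hold as before. We obtain a walk
of constant $h$ from $w$ to $z$, and an edge $(z,z')\in M$ with
$h(z)\le h(z')$. Append this edge to the walk, and let $(r,r')$ be the
first edge of $M$ that the extended walk traverses. The part from $w$
to $r$ lies in $G$ and has constant $h$, and $h(r)\le h(r')$. Now apply
(\ref{eq:round}). \eop

\section{Comparison with existing proofs}
\label{sec:compare}
Theorem~\ref{thm:main} makes three assertions about a change: its
\emph{size} is 1, its \emph{level} is $\min\{C_u,C_v\}$, and it has a
\emph{connection} to the edge within that level. We compare how these
are obtained.

\stitle{The original proof:}
Li and Yu \cite{liyu} use five lemmas. The size is bounded by applying
a lemma on neighbors recursively. The level and the connection come
from a lemma on which changes can affect which others. The proof then
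treats three orders of $C_u$ and $C_v$ for each of the two operations.

\stitle{Later proofs:}
The argument of Sar{\i}y\"uce et al.\ \cite{sariyuce}, as we recall it,
also goes through separate results on the size of a change, on the
end-node with the larger core number, and on the connectivity of the
changed nodes. In \cite{superior}, Wang et al.\ use three arguments by
contradiction for an insertion, one for the size, one for the higher
levels, and one for the lower levels. The shortest proof of all three
assertions that we have examined is that of
\cite[Section~IV]{matching}, specialized to one edge. It bounds the
size by contradiction, excludes the other levels by a second
contradiction, and finds the connection by recursively tracing each
change to a neighbor that caused it. Deletion is then reduced to
insertion.

\stitle{The present proof:}
Table~\ref{tbl:compare} shows what replaces these steps. The size is
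read off from (\ref{eq:round}), and the level and the connection both
come from equality in (\ref{eq:chain}). The tracing step disappears.
That step is the delicate one, because nodes can support one another
cyclically, as they do when a path is closed into a cycle. To trace
causes rigorously one must order the changes and show that the trace
ends at the edge. In our proof, the end-node is simply a node of least
weighted degree in $W$.

\begin{table}[t]
\centering
\caption{Steps for a single edge update}
\label{tbl:compare}
\begin{tabular}{l|l|l|l}
\hline
 & \cite{liyu} & \cite{matching} & This paper\\
\hline\hline
Size & Lemmas 3.1--3.3 & contradiction & identity (\ref{eq:round})\\
Level & Lemmas 3.4, 3.5 & contradiction & chain (\ref{eq:chain})\\
Connection & Lemma 3.5 & recursion & same chain\\
Deletion & three more cases & reversal & no extra step\\
\hline
\end{tabular}
\end{table}

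\section{Related work}
\label{sec:rlwork}
Cores go back to Seidman \cite{seidman} and to Matula and Beck
\cite{matula}. The update theorem is due to Li and Yu \cite{liyu} and
to Sar{\i}y\"uce et al.\ \cite{sariyuce}, who call the induced core
subgraph a subcore. Later algorithms mostly quote it. In \cite{wen},
Wen et al.\ apply it to graphs stored on disk. In \cite{zhang}, Zhang
et al.\ narrow the search by maintaining a peeling order, and Guo and
Sekerinski \cite{guo} simplify their algorithm. In \cite{gabert},
Gabert et al.\ use the theorem to maintain the core hierarchy.
Extensions to batches of edges appear in \cite{matching,superior}.

Several ingredients of our proof have earlier sources. In
\cite{generalized}, Batagelj and Zaver\v{s}nik define cores for
weighted degrees, and $h$ is a core number in their sense. In
\cite{zhou}, Zhou et al.\ study core maintenance when the input graph
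itself is weighted. The max--min formula (\ref{eq:core}) is standard,
and so is the fact that monotone maps commute with $\max$ and $\min$.
The inequality $h(z)\le d(z,W)$ within (\ref{eq:chain}) is a weighted
form of the observation that a node $x$ has at least $C_x$ neighbors of
core number at least $C_x$ \cite{liyu,montresor}. Walks that only climb
in the core hierarchy occur in the subcore DAG of \cite{gabert} and, in
a finer form, in the work of Linghu et al.\ \cite{linghu} on anchored
nodes. To our knowledge, giving the updated edge weight $1/2$ and
deducing the theorem from non-integrality has not been done before.

\section{Conclusions}
\label{sec:concl}
We have given a short and self-contained proof of the $k$-core update
theorem. When the updated edge has weight $1/2$, the old and the new
core numbers are the two roundings of one function. A fractional value
of this function must be attained as a weighted degree, and this can
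happen only at the updated edge. The same argument describes the set of
changed nodes exactly and handles the insertion or deletion of a
matching.

\end{document}
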